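\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1.} {\sl #2}\par\medskip}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tr}{\mathrm{transfer}}

\begin{document}

\title{The map $\epsilon_{\tM}$ over a non-archimedean local field:\\ a construction by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction.}

\bigskip

Let $F$ be a non-archimedean local field of characteristic zero and let $\tG$ be a twisted space under a connected reductive $F$-group $G$. Let $\omega$ be the character of $G(F)$, assumed unitary, attached to a class ${\bf a}\in H^1(W_F;Z(\hat G))$. A Levi space $\tM$ of $\tG$ gives rise to two families of distributions: the $\omega$-equivariant weighted orbital integrals $I_{\tM}^{\tG}$, and their endoscopic counterparts $I_{\tM}^{\tG,\cE}$. Their equality is the central local statement in the stabilization of the twisted trace formula [MW]. The induction that proves it needs, at an early stage, the weaker fact that their difference is an ordinary orbital integral on $\tM$:
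$$(1)\qquad I_{\tM}^{\tG,\cE}(\gamma,f)-I_{\tM}^{\tG}(\gamma,f)=I^{\tM}(\gamma,\epsilon_{\tM}(f)).$$
Here $\epsilon_{\tM}(f)$ is a cuspidal Schwartz function. It is biinvariant under an open compact subgroup, and compactly supported on each fibre of the map $\tH_{\tM}$. This is the main result of Waldspurger's paper [VIII].

We give a short proof of this result, under the same induction hypotheses and with the same restriction on $f$ for certain exceptional triples (see 3.1). The function is obtained in the form
$$(2)\qquad \epsilon_{\tM}(f)=\prod_{j}(1-c_jT_{a_j})^{-1}h,$$
where $h\in C_c^\infty(\tM(F))$ is cuspidal, $|c_j|<1$, and the $T_{a_j}$ are central translations in coroot directions. Uniform smoothness, decay, and the location of the poles of the Fourier transform can all be read off from (2).

The map $\epsilon_M$ goes back to Arthur and Clozel ([AC], chapter 2). For ordinary endoscopy it is constructed in [A2], proposition 3.1, on which [VIII] is modelled; the metaplectic stabilization [L] adapts the strategy of these works. Near a semisimple class, (1) follows quickly from the theory of germs. We keep that argument, which is due to Arthur and Waldspurger, and reproduce it in 3.2. The long part of their proof is the control at infinity. It rests on the compactly supported variants ${}^cI_M$ and the maps ${}^c\theta_M$ of [A1], which are defined by shifting contours. These objects have to be given stable and endoscopic versions, and one has to prove their descent, vanishing and stability properties.

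None of these objects appears below. We start from the relations that define the $\omega$-equivariant distributions,
$$J_{\tR}^{\tG}(\gamma,f)=\sum_{\tL\supset\tR}I_{\tR}^{\tL}(\gamma,\phi_{\tL}(f)),\qquad \tR\supset\tM,$$
whose left sides vanish at infinity. By the induction hypotheses, replacing $I$ by $I^{\cE}$ alters only the relation for $\tR=\tM$, and alters it by the difference (1). Expanding in stable distributions gives a triangular system. In such a system a maximal non-zero term must be compactly supported. It can therefore be removed by subtracting a similar system that lives on an endoscopic space. When only the bottom term is left, it is built from finitely many functions of the type $\phi_{\tM}(g)$, and (2) follows from the rationality of weighted characters. The subtracted systems need not be canonical, so there are no compatibilities to prove about them.

Section 1 describes the property of $\phi_{\tM}(f)$ that is carried through the argument. Section 2 performs the elimination, and section 3 proves the theorem. The results we quote come from [I], [II], [III], [KS], [W] and [M], and are stated where they are needed. We use no result of [VIII], and nothing that depends on it.

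\section{Rational elements}

\subsection{Notation and hypotheses}

The notation is that of [I] and [II], and the triple $(G,\tG,{\bf a})$ is as in [II] 1.1. We fix Haar measures throughout and omit $F$ and $\omega$ from the names of spaces. Thus $I(\tG)$ is the quotient of $C_c^\infty(\tG(F))$ by the functions whose $\omega$-orbital integrals vanish. The subspaces $D_{geom}(\tG)$, $D_{temp}(\tG)$ and $D_{ell}(\tG)$ of its dual are spanned by orbital integrals, tempered characters and elliptic characters respectively. An $\omega$-representation and its character are denoted by the same letter.

By a {\it quasi-split space} we always mean a triple with $G$ quasi-split, inner torsion and ${\bf a}=1$. Such a space has a stable quotient $SI(\tG)$, stable elliptic characters $D_{ell}^{st}(\tG)$, and the distributions $S_{\tR}^{\tG}$ of [II] 1.10.

For Levi spaces $\tR\subset\tL$ put $E_{\tR}^{\tL}=I_{\tR}^{\tL,\cE}-I_{\tR}^{\tL}$. The induction hypotheses of [II] 1.1 for the pair $(\tG,\tM)$ include the following two statements.

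\medskip

(1) $E_{\tR}^{\tL}=0$ whenever $\tL\neq\tG$, and $E_{\tR}^{\tG}=0$ whenever $\tR\supsetneq\tM$.

(2) For $\tL\in\cL(\tM)$ with $\tL\ne\tG$, the germs $g_{\tM,\cO}^{\tL}$ and $g_{\tM,\cO}^{\tL,\cE}$ recalled in 3.2 are equal.

\medskip

\noindent As in [VIII], we also use the following case of theorems 1.10 and 1.16 of [II], which is proved in [III].

\medskip

(3) If $\tL$ is a quasi-split space, the distributions $S_{\tR}^{\tL}(\delta,\cdot)$ are stable and $E_{\tR}^{\tL}=0$.

\medskip

\noindent The instances of (3) that we need are themselves among the induction hypotheses; see the remark in 3.3.

An element of $I(\tM)$ is cuspidal if its orbital integrals vanish at the non-elliptic strongly regular elements. It is then killed by all properly induced characters. These and $D_{ell}(\tM)$ span $D_{temp}(\tM)$, which separates the elements of $I(\tM)$ ([W] 2.12 and theorem 5.5). Hence:

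\medskip

(4) A cuspidal element of $I(\tM)$ killed by $D_{ell}(\tM)$ is zero.

\medskip

Let $\bG'$ be an elliptic relevant endoscopic datum. Auxiliary data consist of a central extension $G'_1$ of $G'$ by an induced torus $C_1$, a space $\tG'_1\to\tG'$, a character $\lambda_1$ of $C_1(F)$ and a transfer factor $\Delta_1$. They give a model $SI_{\lambda_1}(\tG'_1)$ of $SI(\bG')$. As $\omega$ is unitary, we can and do use only unitary auxiliary data, for which $|\Delta_1|=1$ on corresponding pairs ([MW] I.7). Two models are then identified by pulling back to the fibre product and multiplying by a unitary affine character ([I] 2.5).

\subsection{The grading}

The map $\tH_{\tG}:\tG(F)\to\tA_{\tG}$ takes values in an affine space under $\cA_{\tG}$, and its image $\tA_{\tG,F}$ is a coset of a lattice. Its fibres are open, closed and invariant under stable conjugacy. Restriction to the fibres therefore defines a grading $\varphi=\sum_X\varphi_X$ of $I(\tG)$. We complete it:
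$$I(\tG)=\bigoplus_X I(\tG)_X\ \subset\ I_{loc}(\tG)=\prod_X I(\tG)_X .$$
The index $X$ runs over $\tA_{\tG}$, the components outside $\tA_{\tG,F}$ being zero. An element of $I_{loc}(\tG)$ is called cuspidal if its components are.

Let $C_{ac}^\infty(\tG(F))$ be the space of functions that are compactly supported on each fibre and biinvariant under a single open compact subgroup. Its image in $I_{loc}(\tG)$ is $I_{ac}(\tG)$. We define $SI_{loc}$ like $I_{loc}$. The space $SI(\bG')=SI_{\lambda_1}(\tG'_1)$ is graded by the composite map $\tG'_1(F)\to\tG'(F)\to\tA_{\tG'}$.

Since $\bG'$ is elliptic, the homomorphism $\xi$ of [I] 1.5 restricts to an isogeny $A_{\tG}\to A_{G'}$, which identifies $\cA_{\tG}$ with $\cA_{G'}$.

\medskip

(1) This identification extends to an affine isomorphism $\tA_{\tG}\simeq\tA_{\tG'}$ under which corresponding semisimple elements $\gamma$ and $\delta$ have the same image.

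\medskip

Proof. Fix an element $e\in\tG(\bar F)$ preserving a pinned Borel pair $(B,T)$, and let $e'$ be its image in $\tG'(\bar F)$. Up to conjugacy over $\bar F$ we have $\gamma=te$ and $\delta=\xi(t)e'$ with $t\in T$ ([I] 1.8). A $\theta$-invariant $F$-rational character $\chi$ of $G$ descends through $\xi$ to an $F$-rational character $\chi'$ of $G'$. The functions $ge\mapsto\chi(g)$ and $g'e'\mapsto\chi'(g')$ are invariant under conjugation, so they take the same value at $\gamma$ and at $\delta$. As $\chi$ varies, the logarithms of their absolute values give affine coordinates on the two spaces. $\square$

\medskip

Transfer is thus graded, and it extends to a map $I_{loc}(\tG)\to SI_{loc}(\bG')$.

For $\gamma\in\tR(F)$, the number $I_{\tR}^{\tL}(\gamma,\varphi)$ depends only on the component of $\varphi$ of degree $\tH_{\tL}(\gamma)$ ([II] 1.6). By (1) and their inductive definitions, $S_{\tR}^{\tL}$ and $I_{\tR}^{\tL,\cE}$ have the same property. All these distributions, and the identities between them, therefore extend to the completed spaces.

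\subsection{Denominators}

Let $\tM$ be a Levi space of $\tG$. We choose an origin in $\tA_{\tM,F}$, which identifies this set with the lattice $\cA_{\tM,F}$. The characters $X\mapsto e^{\langle\lambda,X\rangle}$ of the lattice form a complex torus $\mathbb T$, and the unitary ones form its maximal compact subgroup $\mathbb T_u$. For $\varphi\in I_{loc}(\tM)$ and $\pi\in D_{temp}(\tM)$, define the formal Fourier series
$$\hat\varphi(\pi,\lambda)=\sum_X\pi(\varphi_X)e^{\langle\lambda,X\rangle}.$$

For $a\in A_{\tM}(F)$ put $(T_a\varphi)(\gamma)=\varphi(a^{-1}\gamma)$. These operators act on $I_{loc}(\tM)$ and preserve cuspidality. Both $D_{temp}(\tM)$ and $D_{ell}(\tM)$ are spanned by representations $\pi$ on which $A_{\tM}(F)$ acts by a unitary character $\chi_\pi$. For such a $\pi$,
$$(1)\qquad \pi((T_a\varphi)_X)=\chi_\pi(a)\,\pi(\varphi_{X-H_{\tM}(a)}).$$
In other words, $T_a$ multiplies $\hat\varphi(\pi,\lambda)$ by $\chi_\pi(a)e^{\langle\lambda,H_{\tM}(a)\rangle}$.

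The {\it coroot lines} of $\tG$ in $\cA_{\tM}$ are the lines $\mathbb R\check\alpha$, where $\alpha$ is a root of $A_{\tM}$ in $G$. Equivalently, they are those spaces $\cA_{\tM}^{\tL}$, $\tL\in\cL(\tM)$, that have dimension one. A {\it denominator} is a finite, possibly empty, product
$$P=\prod_j(1-c_jT_{a_j}),$$
where $|c_j|<1$ and each $H_{\tM}(a_j)$ is a non-zero vector on a coroot line.

\statement{Definition}{An element $\varphi\in I_{loc}(\tM)$ is rational (or $\tG$-rational) if it satisfies the two conditions below.

{\rm (R1)} For each $\pi\in D_{ell}(\tM)$, the function $X\mapsto\pi(\varphi_X)$ is bounded.

{\rm (R2)} There are a denominator $P$ and a finite set $B$ such that $\pi((P\varphi)_X)=0$ for all $\pi\in D_{ell}(\tM)$ and all $X\notin B$.}

The space $D_{ell}(\tM)$ is stable under translations. So if (R2) holds for $P$, it holds, with a larger $B$, for every multiple of $P$ in the algebra generated by the $T_a$. It follows that the rational elements form a vector space. This space contains $I(\tM)$.

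If $\tM$ is quasi-split, we define rational elements of $SI_{loc}(\tM)$ in the same way, with $D_{ell}^{st}(\tM)$ in place of $D_{ell}(\tM)$. The projection $I_{loc}(\tM)\to SI_{loc}(\tM)$ then preserves rationality.

The definition also applies to $SI_{loc,\lambda_1}(\tM_1)$, for a central extension $M_1\to M$ and a unitary character $\lambda_1$ as in 1.1. In that case $\pi$ runs over the stable elliptic characters of $\tM_1$ on which $C_1(F)$ acts by $\lambda_1$. The elements $a_j$ are taken in the inverse image of $A_M(F)$, and the condition on them bears on their images in $\cA_M$.

In particular, let $\bM'$ be an elliptic relevant endoscopic datum of an arbitrary $\tM$. Since $\cA_{M'}=\cA_{\tM}$, we can speak of $\tG$-rational elements of $SI_{loc}(\bM')$. This notion does not depend on the model. Indeed, a change of model preserves the grading and the stable elliptic characters, and it multiplies each translation operator by a scalar of absolute value $1$.

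\subsection{The map $\phi_{\tM}$}

Fix a special maximal compact subgroup $K$ of $G(F)$ in good position relative to $M$, and let $f\in C_c^\infty(\tG(F))$. We use the following standard properties of the weighted characters $J_{\tM}^{\tG}(\pi_\lambda,f)$, for $\pi$ tempered ([W] 2.7 and 6.4).

\medskip

(1) The function $\lambda\mapsto J_{\tM}^{\tG}(\pi_\lambda,f)$ is smooth on $\mathbb T_u$ and rational on $\mathbb T$. Its poles lie on finitely many hypersurfaces $e^{\langle\lambda,v\rangle}=c$, with $v\in\cA_{\tM,F}$ non-zero and on a coroot line.

(2) Up to unitary unramified twists and scalars, only finitely many elliptic representations $\pi$ give a non-zero function.

(3) There is an element $\phi_{\tM}(f)\in I_{ac}(\tM)$ whose Fourier series at each $\pi$ is the Fourier series of this function on $\mathbb T_u$.

\statement{Lemma}{The element $\phi_{\tM}(f)$ is rational.}

Proof. Condition (R1) holds because a continuous function on $\mathbb T_u$ has bounded Fourier coefficients.

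Twisting $\pi$ multiplies each number $\pi(\varphi_X)$ by a non-zero scalar. By (2), it is therefore enough to find $P$ and $B$ for one elliptic representation $\pi$, and then to multiply finitely many denominators together.

Consider a hypersurface as in (1). If $|c|=1$, its unitary points are Zariski dense in it. Since the function is bounded on $\mathbb T_u$, no component of this hypersurface is polar, and we discard it. Otherwise, after changing the sign of $v$ if necessary, we have $|c|>1$. Replacing $(v,c)$ by $(nv,c^n)$ enlarges the hypersurface, so we may assume that $v=H_{\tM}(a)$ with $a\in A_{\tM}(F)$. By 1.3(1), the denominator $1-c^{-1}\chi_\pi(a)^{-1}T_a$ multiplies the Fourier series by $1-c^{-1}e^{\langle\lambda,v\rangle}$. A product of such factors turns $J_{\tM}^{\tG}(\pi_\lambda,f)$ into a Laurent polynomial. This is (R2). $\square$

\subsection{Rationality and transfer}

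\statement{Lemma}{Let $\varphi\in I_{loc}(\tM)$. Suppose that $\varphi^{\bM'}$ is $\tG$-rational for every elliptic relevant endoscopic datum $\bM'$ of $\tM$. Then $\varphi$ is $\tG$-rational.}

Proof. Let $\bM'$ run over a finite set of representatives of the equivalence classes of such data. By Moeglin's theorem ([M]; [MW] XI.4), for each $\pi\in D_{ell}(\tM)$ there are $\pi_{\bM'}\in D^{st}_{ell}(\bM')$ such that
$$(1)\qquad \pi(g)=\sum_{\bM'}\pi_{\bM'}(g^{\bM'})\qquad\text{for all } g\in I(\tM).$$
As transfer is graded, (R1) follows.

Fix $\bM'$ and auxiliary data for it. Let $a\in A_{\tM}(F)$, and let $b\in M'_1(F)$ lie over $\xi(a)$. There is a constant $\kappa$ such that $\Delta_1(b\delta,a\gamma)=\kappa\Delta_1(\delta,\gamma)$ for all $\delta$ and $\gamma$ ([KS] 5.1), and $|\kappa|=1$ by unitarity. Thus $(T_a\varphi)^{\bM'}=\kappa T_b(\varphi^{\bM'})$.

Let $P'=\prod_j(1-c_jT_{b_j})$ satisfy (R2) for $\varphi^{\bM'}$. Since $\xi:A_{\tM}\to A_{M'}$ is an isogeny, there is an $n\geq1$ such that each $b_j^n$ lies over some $\xi(a_j)$ with $a_j\in A_{\tM}(F)$. Let $\kappa_j$ be the corresponding constants. Then
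$$P_{\bM'}=\prod_j(1-c_j^n\kappa_j^{-1}T_{a_j})$$
is a denominator. Transfer carries it to $\prod_j(1-c_j^nT_{b_j}^n)$, which is a multiple of $P'$. By (1), the product of all the $P_{\bM'}$ satisfies (R2) for $\varphi$. $\square$

\subsection{Cuspidal rational elements}

\statement{Lemma}{Let $\varphi\in I_{loc}(\tM)$ be cuspidal and rational.

(i) There are a denominator $P=\prod_{j=1}^r(1-c_jT_{a_j})$ and a cuspidal function $h\in C_c^\infty(\tM(F))$ such that $\varphi$ is the image of
$$u=P^{-1}h=\sum_{n\in\mathbb N^r}c^nT_{a^n}h,\qquad\text{where } c^n=\prod_jc_j^{n_j},\quad a^n=\prod_ja_j^{n_j}.$$
The function $u$ belongs to $C_{ac}^\infty(\tM(F))$.

(ii) For every $\pi\in D_{temp}(\tM)$, the function $X\mapsto\pi(\varphi_X)$ decreases exponentially. The sum $\hat\varphi(\pi,\lambda)$ extends from $\mathbb T_u$ to a rational function on $\mathbb T$, with poles of the form described in 1.4(1).}

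Proof. Take $P$ as in (R2). The element $P\varphi$ is cuspidal, so by 1.1(4) only finitely many of its components are non-zero. Let $h\in C_c^\infty(\tM(F))$ represent it, and define $u$ by the series above, which converges uniformly.

Let $K_M$ be an open compact subgroup under which $h$ is biinvariant. The $a^n$ are central, so every term of the series is biinvariant under $K_M$. The map $H_{\tM}$ is proper on $A_{\tM}(F)$. Hence the $a^n$ that contribute to a given fibre of $\tH_{\tM}$ stay in a compact set. On that fibre, the series thus converges in a finite-dimensional space of compactly supported functions. It follows that $u\in C_{ac}^\infty(\tM(F))$, and that linear forms can be applied to $u_X$ term by term. In particular $u$ is cuspidal. Clearly $Pu=h$.

Let $\pi$ be tempered, with $A_{\tM}(F)$ acting by $\chi_\pi$. Then
$$\pi(u_X)=\sum_n c^n\chi_\pi(a^n)\,\pi(h_{X-H_{\tM}(a^n)}).$$
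A non-zero term has $\sum_j n_j\geq C|X|-C'$, for suitable constants $C,C'>0$. So $\pi(u_X)$ decreases exponentially, and on $\mathbb T_u$ we have
$$\hat u(\pi,\lambda)=\pi_\lambda(h)\prod_j\bigl(1-c_j\chi_\pi(a_j)e^{\langle\lambda,H_{\tM}(a_j)\rangle}\bigr)^{-1}.$$
This proves (ii) for $u$.

It remains to see that $u$ represents $\varphi$. Let $\pi$ be an elliptic representation. The function $X\mapsto\pi((\varphi-u)_X)$ is bounded, by (R1). By 1.3(1), it is killed by a product of operators $1-c_j\chi_\pi(a_j)\tau_j$, where the $\tau_j$ are shifts. Each factor is injective on bounded functions, because $|c_j\chi_\pi(a_j)|<1$. So this function vanishes. Since $\varphi-u$ is cuspidal, it is zero in $I_{loc}(\tM)$ by 1.1(4). $\square$

\section{Elimination}

\subsection{Balanced families}

A function on a subset of $\tR(F)$ will be called {\it negligible} if it vanishes outside finitely many fibres of $\tH_{\tR}$. When a central character $\lambda_1$ is present, we use the fibres of $\tR_1(F)\to\tA_{\tR}$.

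In 2.1 and 2.2, $\tG$ is a quasi-split space and $\tM$ is a Levi space of $\tG$. Consider a family $\beta=(\beta_{\tL})_{\tL\in\cL(\tM)}$ with $\beta_{\tL}\in SI_{loc}(\tL)$. We call it {\it balanced} if, for every $\tR\in\cL(\tM)$, the function
$$(1)\qquad\delta\longmapsto\sum_{\tL\in\cL(\tR)}S_{\tR}^{\tL}(\delta,\beta_{\tL})$$
is negligible on the strongly $\tG$-regular elements of $\tR(F)$.

\statement{Proposition}{For every $g\in SI(\tG)$ there is a balanced family $\beta$ such that $\beta_{\tG}=g$ and $\beta_{\tM}$ is $\tG$-rational.}

The proof is given in 2.6.

\subsection{Central characters}

Let $G_1$ be a central extension of $G$ by an induced torus $C_1$, and let $\tG_1\to\tG$ be a compatible quasi-split space. Let $\lambda_1$ be a unitary character of $C_1(F)$. An index $1$ denotes inverse images.

\statement{Lemma}{Suppose that proposition 2.1 holds for $(\tG_1,\tM_1)$. Then it also holds for $g\in SI_{\lambda_1}(\tG_1)$, with $\beta_{\tL}\in SI_{loc,\lambda_1}(\tL_1)$.}

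Proof. Let $p$ denote the averaging map $p\varphi(\delta)=\int_{C_1(F)}\lambda_1(c)\varphi(c\delta)\,dc$. Write $g=p\dot g$ with $\dot g\in SI(\tG_1)$, and let $\dot\beta$ be a family given by the proposition for $\dot g$.

Let $B\subset\tA_{\tG_1}$ be the finite set of degrees that occur in $\dot g$. Multiply every member of $\dot\beta$ by ${\bf 1}_B\circ\tH_{\tG_1}$. This leaves $\dot g$ unchanged, and it multiplies the functions 2.1(1) by the same cutoff. The cutoff commutes with denominators, since coroot lines project to zero in $\cA_{G_1}$. The new family, still written $\dot\beta$, therefore has the properties of the old one.

The map $\tA_{\tL_1}\to\tA_{\tL}\times\tA_{\tG_1}$ is injective. Hence at most $|B|$ components of $\dot\beta_{\tL_1}$ above a given $X\in\tA_{\tL}$ are non-zero, and we may put
$$(\beta_{\tL})_X=\sum_{X_1\mapsto X}p\bigl((\dot\beta_{\tL_1})_{X_1}\bigr).$$
The distributions with central character satisfy
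$$S_{\tR_1,\lambda_1}^{\tL_1}(\delta,p\varphi)=\int_{C_1(F)}\lambda_1(c)\,S_{\tR_1}^{\tL_1}(c\delta,\varphi)\,dc$$
([II] 1.10). So the functions 2.1(1) for $\beta$ are the averages of those for $\dot\beta$, and $\beta$ is balanced.

Finally, $p$ commutes with central translations, and $\pi(p\varphi)=\pi(\varphi)$ when $C_1(F)$ acts on $\pi$ by $\lambda_1$. The coroot lines of $\tG_1$ project isomorphically onto those of $\tG$. Together with the bound $|B|$ on the number of terms, this shows that (R1) and (R2) pass from $\dot\beta_{\tM_1}$ to $\beta_{\tM}$. $\square$

\subsection{The ordered set attached to $\bM'$}

Now let $(G,\tG,{\bf a})$ be arbitrary. Let $\bM'=(M',\mathcal M',\tilde\zeta)$ be an elliptic relevant endoscopic datum of a Levi space $\tM$. Consider the pairs
$$x=(\tL,\tilde s),\qquad \tL\in\cL(\tM),\quad \tilde s\in\tilde\zeta Z(\hat M)^{\Gamma_F,\hat\theta}/Z(\hat L)^{\Gamma_F,\hat\theta}.$$
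Each pair defines a relevant endoscopic datum $\bG_x=\bL'(\tilde s)$ of $\tL$, whose space $\tG_x$ has $\tM'$ as a Levi space.

Let $\cX$ be the finite set of pairs for which this datum is elliptic. We write $(\tR,\tilde r)\leq(\tL,\tilde s)$ if $\tR\subset\tL$ and $\tilde r$ is the image of $\tilde s$. The least element of $\cX$ is $o=(\tM,\tilde\zeta)$. It is the only element with first entry $\tM$, and $\bG_o=\bM'$.

\medskip

(1) For $x\in\cX$, the map $y\mapsto\tG_y$ is an isomorphism of ordered sets from $\{y\in\cX:y\leq x\}$ onto $\cL^{\tG_x}(\tM')$.

\medskip

This is the usual description of the Levi spaces of an endoscopic space ([I], section 3). The roots of $A_{M'}$ in $G_x$ are proportional to roots of $A_{\tM}$ in $L$. So a Levi space $\tR'\supset\tM'$ of $\tG_x$ determines a unique $\tR\subset\tL$ with $\cA_{\tR}=\cA_{R'}$, and then $\tR'=\tR'(\tilde s)$. In particular, every coroot line of $\tG_x$ is a coroot line of $\tG$. Thus:

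\medskip

(2) A $\tG_x$-rational element of $SI_{loc}(\bM')$ is $\tG$-rational.

\medskip

For $y\leq x$ we abbreviate $S_{\bG_y}^{\bG_x}$ to $S_y^x$. Its argument $\delta$ will always be a strongly $\tG$-regular stable class in a model of $\bG_y$. These classes are dense, and they are strongly regular in $\tG_x$. Note that $S_y^y(\delta,\cdot)$ is the ordinary stable orbital integral.

Let $i(x)=i_{\tM'}(\tL,\tG_x)$ be the coefficient of [II] 1.12. It satisfies $i(o)=1$, and $i(x)=i(y)\,i_{\tG_y}(\tL,\tG_x)$ for $y\leq x$. The definition of the endoscopic distributions ([II] 1.12 and 1.15) can therefore be written as follows. For $y=(\tR,\tilde r)\in\cX$, $\tL\supset\tR$ and $\varphi\in I_{loc}(\tL)$,
$$(3)\qquad i(y)\,I_{\tR}^{\tL,\cE}(\tr(\delta),\varphi)=\sum_{\tilde s:\ x=(\tL,\tilde s)\geq y}i(x)\,S_y^x(\delta,\varphi^{\bG_x}).$$
The same grouping of terms is used in [II] 2.6 and [VIII] 4.1.

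A {\it family on $\cX$} is a collection $\psi=(\psi_x)_{x\in\cX}$ with $\psi_x\in SI_{loc}(\bG_x)$. We attach to it the functions
$$\Sigma_y(\psi)(\delta)=\sum_{x\geq y}S_y^x(\delta,\psi_x),\qquad y\in\cX.$$

\subsection{The family attached to a function}

For $f\in C_c^\infty(\tG(F))$, define a family $\psi(f)$ on $\cX$ by
$$\psi(f)_x=i(x)\,\phi_{\tL}(f)^{\bG_x},\qquad x=(\tL,\tilde s).$$
Here $\phi_{\tG}(f)$ is the image of $f$ in $I(\tG)$.

\statement{Lemma}{Assume that $E_{\tR}^{\tL}=0$ whenever $\tL\ne\tG$. Then, for every $y=(\tR,\tilde r)\in\cX$, the function
$$\delta\longmapsto\Sigma_y(\psi(f))(\delta)-i(y)\,E_{\tR}^{\tG}(\tr(\delta),f)$$
is negligible.}

Proof. Put $\gamma=\tr(\delta)$. We use in turn 2.3(3), the assumption, and the definition of $I_{\tR}^{\tG}$:
\begin{align*}
\Sigma_y(\psi(f))(\delta)&=i(y)\sum_{\tL\in\cL(\tR)}I_{\tR}^{\tL,\cE}(\gamma,\phi_{\tL}(f))\\
&=i(y)E_{\tR}^{\tG}(\gamma,f)+i(y)\sum_{\tL\in\cL(\tR)}I_{\tR}^{\tL}(\gamma,\phi_{\tL}(f))\\
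&=i(y)E_{\tR}^{\tG}(\gamma,f)+i(y)J_{\tR}^{\tG}(\gamma,f).
\end{align*}

Let $\Omega$ be the support of $f$, and let $\tilde Q$ be a parabolic space with Levi component $\tR$. An element of $\tR(F)$ at which the weighted orbital integral $J_{\tR}^{\tG}(\cdot,f)$ is non-zero is $G(F)$-conjugate into $\Omega$. Since $G(F)=Q(F)K$, it is then $R(F)$-conjugate into the projection to $\tR(F)$ of the compact set $K\Omega K\cap\tilde Q(F)$. Its image under $\tH_{\tR}$ thus lies in a fixed finite set. By 1.2(1), the last term above is a negligible function of $\delta$. $\square$

\subsection{The elimination lemma}

\statement{Lemma}{Let $U\subset\cX$ be such that $x\in U$ and $z\geq x$ imply $z\in U$. Assume that proposition 2.1 is known for the auxiliary extensions of $\tG_x$, for all $x\in U$. Let $\psi$ be a family on $\cX$ such that $\Sigma_x(\psi)$ is negligible for all $x\in U$. Then there is a family $\psi'$ with the following properties:

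(i) $\psi'_x=0$ for all $x\in U$;

(ii) $\Sigma_y(\psi')-\Sigma_y(\psi)$ is negligible for all $y\in\cX$;

(iii) $\psi'_o-\psi_o$ is $\tG$-rational;

(iv) $\psi'_y=\psi_y$ unless $y\leq x$ for some $x\in U$.}

Proof. List the elements of $U$ so that $z$ comes before $x$ whenever $z>x$. We treat them in this order, modifying $\psi$ at each step.

When $x$ is reached, $\psi_z=0$ for all $z>x$. So $\Sigma_x(\psi)$ is just the stable orbital integral of $\psi_x$. It is negligible, and therefore $\psi_x$ has only finitely many non-zero components. That is, $\psi_x\in SI(\bG_x)$.

Apply proposition 2.1 to $\psi_x$, in the form given by lemma 2.2. By 2.3(1), the result is a family $(\beta_y)_{y\leq x}$, which we extend by zero to $\cX$. We have $\beta_x=\psi_x$, all the functions $\Sigma_y(\beta)$ are negligible, and $\beta_o$ is $\tG$-rational by 2.3(2).

Replace $\psi$ by $\psi-\beta$. This kills the entry at $x$ and does not affect the entries already treated. It changes each $\Sigma_y(\psi)$ by a negligible function, so the hypothesis of the lemma persists. The family obtained after the last step has the four properties. $\square$

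\subsection{Proof of proposition 2.1}

We argue by induction on $\dim(G_{SC})$. Take for $\bM'$ the maximal datum $\bM$, and choose $f\in C_c^\infty(\tG(F))$ with image $g$. By 1.1(3) and lemma 2.4, all the functions $\Sigma_y(\psi(f))$ are negligible.

Let $U$ be the set of pairs $(\tL,s)\in\cX$ with $s\neq1$. If $x\in U$ and $z\geq x$, then $z\in U$. For $x=(\tL,s)\in U$, the element $s$ is not central in $\hat L$, so $\dim(G_{x,SC})<\dim(G_{SC})$. An auxiliary extension does not change this dimension. By induction, lemma 2.5 applies to $U$ and $\psi(f)$. Let $\psi'$ be the family it provides.

This family is supported on the pairs $(\tL,1)$. For such a pair, $\tG_x=\tL$ and $i(x)=1$, and transfer is the projection from $I_{loc}(\tL)$ to $SI_{loc}(\tL)$. Put $\beta_{\tL}=\psi'_{(\tL,1)}$.

By (i) and (ii), $\beta$ is balanced. The pair $(\tG,1)$ is maximal and is not in $U$, so (iv) gives $\beta_{\tG}=g$. By (iii), $\beta_{\tM}$ differs from the projection of $\phi_{\tM}(f)$ by a rational element. It is therefore rational, by lemma 1.4. $\square$

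\section{The map $\epsilon_{\tM}$}

\subsection{Statement}

Certain exceptional triples are singled out in [III] 6.3. For such a triple, let $\Theta_F$ be the set of semisimple $\eta\in\tG(F)$ for which $ad_\eta$ preserves a pinned Borel pair defined over $F$. Let $I(\tG)^{00}$ consist of the $f\in I(\tG)$ whose orbital integrals vanish at every element with semisimple part stably conjugate to a point of $\Theta_F$. For all other triples put $I(\tG)^{00}=I(\tG)$.

\statement{Theorem}{Let $\tM$ be a Levi space of $\tG$, and assume the induction hypotheses 1.1(1) and 1.1(2). There is a unique linear map
$$\epsilon_{\tM}:I(\tG)^{00}\to I_{ac,cusp}(\tM)$$
such that
$$I_{\tM}^{\tG,\cE}(\gamma,f)-I_{\tM}^{\tG}(\gamma,f)=I^{\tM}(\gamma,\epsilon_{\tM}(f))$$
for all $\gamma\in D_{geom}(\tM)$ and all $f\in I(\tG)^{00}$.

Each $\epsilon_{\tM}(f)$ is the image of a function $P^{-1}h$, where $P$ is a denominator and $h\in C_c^\infty(\tM(F))$ is cuspidal. For $\pi\in D_{temp}(\tM)$, the coefficients $\pi(\epsilon_{\tM}(f)_X)$ decrease exponentially in $X$. Their Fourier series extends to a rational function on $\mathbb T$, whose poles lie on finitely many hypersurfaces $e^{\langle\lambda,\check\alpha\rangle}=c$.}

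In [VIII], a function is called Schwartz when these coefficients decrease rapidly. The theorem thus contains proposition 4.4 of [VIII] together with its complements 4.4(6) and 4.4(7).

An element of $I_{ac}(\tM)$ is determined by its orbital integrals. This gives uniqueness and linearity, so only existence has to be proved. Fix $f\in I(\tG)^{00}$ and write $E(\gamma)=E_{\tM}^{\tG}(\gamma,f)$. If $\tM=\tG$, then $E=0$ by the definition of transfer. We assume $\tM\neq\tG$.

\subsection{Construction on each fibre}

The argument of this subsection is the local half of the proofs in [A2] and [VIII].

\statement{Lemma}{There is a cuspidal element $\epsilon\in I_{loc}(\tM)$ such that $E(\gamma)=I^{\tM}(\gamma,\epsilon)$ for all $\gamma\in D_{geom}(\tM)$.}

Proof. In this proof, regular means strongly $\tG$-regular. Let $\tR\subsetneq\tM$ be a Levi space and let $\tau\in D_{geom}(\tR)$. The descent formulas ([II] 1.7 and 1.15) give
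$$E(\tau^{\tM})=\sum_{\tL\in\cL(\tR)}d_{\tR}^{\tG}(\tM,\tL)\,E_{\tR}^{\tL}(\tau,f_{\tL,\omega}).$$
The coefficient of $\tL=\tG$ is zero, and the other terms vanish by 1.1(1). Hence:

\medskip

(1) $E$ vanishes at the regular elements that are not elliptic in $\tM$.

\medskip

Let $\cO$ be a stable semisimple class in $\tM(F)$, and let $\cO^{\tL}$ be the stable class it generates in $\tL(F)$. Let $D_{geom}(\cO^{\tL})$ be the finite-dimensional space spanned by the orbital integrals at elements with semisimple part in $\cO^{\tL}$. By propositions 2.3 and 2.6 of [II], there are germs $g_{\tM,\cO}^{\tL}$ and $g_{\tM,\cO}^{\tL,\cE}$, with values in this space, such that
$$I_{\tM}^{\tG}(\gamma,f)=\sum_{\tL\in\cL(\tM)}I_{\tL}^{\tG}(g_{\tM,\cO}^{\tL}(\gamma),f),\qquad
I_{\tM}^{\tG,\cE}(\gamma,f)=\sum_{\tL\in\cL(\tM)}I_{\tL}^{\tG,\cE}(g_{\tM,\cO}^{\tL,\cE}(\gamma),f)$$
for all $\gamma$ with regular support close enough to $\cO$.

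Subtract the two expansions. The terms with $\tL\ne\tM,\tG$ cancel, by 1.1(1) and 1.1(2). For $\tL=\tG$, proposition 8.5 of [III] states that the two germs are equal, unless the triple is exceptional and $\cO^{\tG}$ meets $\Theta_F$. In that remaining case both terms are zero, because $f\in I(\tG)^{00}$. For $\tL=\tM$, both germs are the ordinary Shalika germ $g=g_{\tM,\cO}^{\tM}$. We obtain
$$(2)\qquad E(\gamma)=E(g(\gamma))\quad\text{for regular $\gamma$ near $\cO$.}$$

Since $D_{geom}(\cO)$ is finite-dimensional, there is a $\varphi_{\cO}\in I(\tM)$ such that $I^{\tM}(\cdot,\varphi_{\cO})=E$ on $D_{geom}(\cO)$. By (2) and the Shalika expansion of $\varphi_{\cO}$,
$$(3)\qquad E(\gamma)=I^{\tM}(\gamma,\varphi_{\cO})\quad\text{for regular $\gamma$ near $\cO$.}$$

Fix $X\in\tA_{\tM,F}$. There are finitely many classes of elliptic maximal twisted tori in $\tM$, and each is compact modulo $A_{\tM}(F)$ and conjugation. So the elliptic regular elements of the fibre over $X$ are conjugate into a compact set of semisimple elements of that fibre. Cover this set by finitely many open and closed invariant subsets $V_k$ of the fibre, such that (3) holds on $V_k$ for some class $\cO_k$. We may take the $V_k$ disjoint. Put
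$$\epsilon_X=\sum_k{\bf 1}_{V_k}\varphi_{\cO_k},\qquad \epsilon=(\epsilon_X)_X.$$
The equality $E(\gamma)=I^{\tM}(\gamma,\epsilon)$ holds at the regular elements of the $V_k$, by (3). At the other regular elements of the fibre both sides vanish, by (1). It also follows from (1) that $\epsilon$ is cuspidal.

Finally, let $\cO$ be any class and let $\tau\in D_{geom}(\cO)$. We can write $\tau=g(\gamma)$, where $\gamma$ has regular support as close to $\cO$ as we wish ([II] 2.1). Then (2) gives $E(\tau)=E(\gamma)=I^{\tM}(\gamma,\epsilon)=I^{\tM}(\tau,\epsilon)$. $\square$

\subsection{End of the proof}

Let $\epsilon$ be the element given by lemma 3.2. In view of lemma 1.6, it is enough to show that $\epsilon$ is rational.

Lift $f$ to $C_c^\infty(\tG(F))$. Fix an elliptic relevant endoscopic datum $\bM'$ of $\tM$, and form the set $\cX$ and the family $\psi=\psi(f)$. Its bottom entry is $\psi_o=\phi_{\tM}(f)^{\bM'}$.

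If $y=(\tR,\tilde r)\ne o$, then $\tR\supsetneq\tM$, so $E_{\tR}^{\tG}=0$ by 1.1(1). By lemma 2.4, $\Sigma_y(\psi)$ is negligible. For $y=o$, the same lemma shows that $\Sigma_o(\psi)$ differs by a negligible function from
$$\delta\longmapsto E(\tr(\delta))=S_o^o(\delta,\epsilon^{\bM'}).$$

Apply lemma 2.5 with $U=\cX\setminus\{o\}$. The resulting family $\psi'$ has $\psi'_o$ as its only non-zero entry, so $\Sigma_o(\psi')$ is the stable orbital integral of $\psi'_o$. By (ii), the stable orbital integrals of $\epsilon^{\bM'}-\psi'_o$ are negligible. This element therefore lies in $SI(\bM')$, and in particular it is rational. By (iii), $\psi'_o-\psi_o$ is rational too. Adding the two, we find that
$$(\epsilon-\phi_{\tM}(f))^{\bM'}$$
is $\tG$-rational.

This holds for every $\bM'$, so $\epsilon-\phi_{\tM}(f)$ is rational by lemma 1.5. By lemma 1.4, so is $\epsilon$. Lemma 1.6 now shows that $\epsilon_{\tM}(f)=\epsilon$ has all the properties stated in the theorem. $\square$

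\bigskip

{\bf Remark.} We used 1.1(3) only for quasi-split spaces $\tL$ with $\dim(L_{SC})\leq\dim(G_{SC})$. If $\tG$ is not a quasi-split space, these cases belong to the induction hypotheses of [II] 1.1. If it is, the cases of strict inequality suffice. Indeed, when $\bM'$ is not equivalent to $\bM$, every $G_x$ satisfies the strict inequality. When $\bM'=\bM$, the definition of $S_{\tM}^{\tG}$ gives $\epsilon^{\bM}=0$, and no elimination is needed. So the proof never requires the vanishing of $E_{\tM}^{\tG}$ for the pair $(\tG,\tM)$ under study.

\bigskip

{\bf Bibliography.}

\medskip

[A1] J. Arthur: {\it The invariant trace formula I. Local theory}, J. Amer. Math. Soc. 1 (1988), 323--383.

[A2] J. Arthur: {\it A stable trace formula III. Proof of the main theorems}, Ann. of Math. 158 (2003), 769--873.

[AC] J. Arthur, L. Clozel: {\it Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton University Press, 1989.

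[KS] R. Kottwitz, D. Shelstad: {\it Foundations of twisted endoscopy}, Ast\'erisque 255 (1999).

[L] W.-W. Li: {\it Stabilization of the trace formula for metaplectic groups}, arXiv:2109.06581.

[M] C. Moeglin: {\it Repr\'esentations elliptiques; caract\'erisation et formule de transfert de caract\`eres}, chapter XI of [MW].

[MW] C. Moeglin, J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue}, Progress in Math. 316 and 317, Birkh\"auser, 2016.

[W] J.-L. Waldspurger: {\it La formule des traces locale tordue}, arXiv:1205.1100; published in C. Moeglin, J.-L. Waldspurger, Mem. Amer. Math. Soc. 251 (2018).

[I], [II], [III] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue I, II, III}, arXiv:1401.4569, 1401.7127, 1402.2753; chapters I, II, III of [MW].

[VIII] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue VIII: l'application $\epsilon_{\tM}$ sur un corps de base local non-archim\'edien}, arXiv:1410.1124; chapter VIII of [MW].

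\end{document}
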